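\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omt}{\Omega_{\mathrm{t}}}
\newcommand{\Omp}{\Omega_{\mathrm{pt}}}
\newcommand{\Omr}{\Omega_{\mathrm{rec}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
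\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{Random walks in random environments without transitivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that the environment seen by a random walker on $\Z^d$ has
  an absolutely continuous invariant probability measure. We show that
  this measure is unique and ergodic, and that the walker reaches its
  support from almost every environment, provided enough paths can be
  opened by resampling their sites. This extends a theorem of Lenci,
  who requires the paths to be open, and it covers every i.i.d.\
  environment without finite traps. As an application, we prove the
  quenched Invariance Principle for zero-drift walks in ergodic
  environments that are uniformly elliptic only after each site is
  averaged conditionally on the others. This contains the theorems of
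  Lawler and of Berger and Deuschel, and needs neither mixing nor
  bounded jumps.

  \medskip\noindent
  MSC 2020: 60K37, 37A50 (60K35, 60G42, 60F17).
\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper deals with random walks in random environments on $\Z^d$,
$d \ge 1$, in which some jumps are forbidden. An \emph{environment} is
a point $\om = (\om_x)_{x \in \Z^d}$ of $\Omega := \Xi^{\Z^d}$, where
$\Xi$ is a standard Borel space. It determines the transition
probabilities
\begin{equation}
  \label{def-p}
  p_{xy}(\om) := q(\om_x, y-x),
\end{equation}
where $q$ is a fixed probability kernel from $\Xi$ to $\Z^d$. The law
$\Pi$ of $\om$ is invariant under the translations $(\tau_z \om)_x :=
\om_{x+z}$. (Every stationary environment on a standard Borel space
can be put in this form: take that space as $\Xi$ and record the orbit
of each point.)

We write $P^x_\om$ for the law of the Markov chain $(X_n)_{n \ge 0}$
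with matrix (\ref{def-p}) and $X_0 = x$, and $p^{(n)}_{xy}$ for its
$n$-step transition probabilities. We abbreviate $P^0_\om$ to $P_\om$,
with expectation $E_\om$. Each probability $Q$ on $\Omega$ has an
\emph{annealed law} $\PP_Q(d\om, dX) := Q(d\om) \, P_\om(dX)$, and we
set $\PP := \PP_\Pi$. The map
\[
  \cF \big( \om, (X_n)_{n \ge 0} \big) :=
  \big( \tau_{X_1} \om, (X_{n+1} - X_1)_{n \ge 0} \big)
\]
advances time by one unit and recenters at the walker. The
\emph{environment viewed from the particle} (EVP) is the Markov chain
$\eta_n := \tau_{X_n} \om$, with kernel $K \phi(\om) := \sum_y
p_{0y}(\om) \, \phi(\tau_y \om)$. A \emph{steady state} is a
probability $Q$ with $QK = Q$.

\bigskip\noindent
\textsc{Terminology.} ``Absolutely continuous'' (a.c.) always refers
to $\Pi$, and the \emph{support} of an a.c.\ measure is the set where
its density is positive. A \emph{path} is a finite sequence $(x_0,
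\ldots, x_m)$, $m \ge 0$, of distinct sites. It is \emph{open} if
$p_{x_i x_{i+1}} > 0$ for all $i<m$, and then $x_0$ \emph{leads to}
$x_m$. A set of sites is \emph{closed} if none of its sites leads out
of it. A \emph{trap} is a nonempty finite closed set.
\medskip

Suppose an a.c.\ steady state has been found. Two further facts are
needed before it yields limit theorems in $\Pi$-a.e.\ environment:
\begin{enumerate}
\item the steady state is ergodic;
\item the EVP started from $\Pi$ reaches its support.
\end{enumerate}
For elliptic environments both are classical \cite{ko, bs}. Lenci
\cite{le} proved them when the steady state charges the
\emph{transitive} environments, those in which the origin leads to
every site of a subgroup that acts ergodically. In all these cases the
steady state is equivalent to $\Pi$. That already fails for the
i.i.d.\ environment on $\Z^2$ in which each site allows either the two
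horizontal or the two vertical steps, because some sites cannot be
entered at all \cite{bd}.

We show that the paths in Lenci's hypothesis need not be open. It is
enough that they could have been open, given the rest of the
environment. For a finite $B \subset \Z^d$, fix a regular conditional
distribution $R_B(\om, d\om')$ of $\Pi$ given the sites outside $B$,
concentrated on those $\om'$ that agree with $\om$ outside $B$.

\begin{definition}
  \label{def-open}
  A path $(x_0, \ldots, x_m)$ is \emph{openable} in $\om$ if, for
  every $k = 1, \ldots, m$, with $B := \{x_0, \ldots, x_{k-1}\}$,
  \[
    R_B \big( \om, \{ \om' : (x_0, \ldots, x_k)
    \mbox{ is open in } \om' \} \big) > 0.
  \]
\end{definition}

\begin{definition}
  \label{def-ce}
  Let $\Lambda \subseteq \Z^d \setminus \{0\}$. The law $\Pi$ is
  \emph{conditionally elliptic along $\Lambda$} if, $\Pi$-a.s.\ and
  for all $e \in \Lambda$,
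  \[
    \int R_{\{0\}}(\om, d\om') \, p_{0e}(\om') > 0.
  \]
  It is \emph{uniformly conditionally elliptic along $\Lambda$} if
  these integrals are a.s.\ bounded below by a positive constant.
\end{definition}

Almost surely, open paths are openable. Under conditional ellipticity,
so are all paths with steps in $\Lambda$ (Lemma \ref{lem-open}). An
i.i.d.\ law is conditionally elliptic along the set of all nonzero
steps that it permits with positive probability.

\bigskip\noindent
\textsc{Assumptions.} We use the following hypotheses.

\begin{itemize}
\item[(H1)] \emph{Ergodicity}. There is a subsemigroup $\Gamma$ of
  $\Z^d$, containing $0$, such that $\Pi$ is ergodic for $(\tau_z)_{z
  \in \Gamma}$.

\item[(H2)] \emph{Steady state}. There is an a.c.\ steady state
  $\Pi_*$. We denote its support by $S_*$ and its annealed law by
  $\PP_*$.

\item[(H3)] \emph{Potential transitivity}. $\Pi_*(\Omp) > 0$, where
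  $\Omp$ is the set of environments in which the origin lies in no
  trap and, for each $y \in \Gamma$, some path from $0$ to $y$ is
  openable.
\end{itemize}

Let $\Omt$ be the set of environments in which $0$ leads to every site
of $\Gamma$. If $\Gamma \ne \{0\}$, then $\Gamma$ is infinite, so
$\Omt \subseteq \Omp$ mod $\Pi$. (If $\Gamma = \{0\}$, then (H1) says
that the environment is constant and not random.)

\bigskip\noindent
\textsc{Results.} The main theorem is the following.

\begin{theorem}
  \label{thm-main}
  Assume \emph{(H1)--(H3)}. Then:
  \begin{itemize}
  \item[(a)] $\PP$-almost surely, $\eta_n \in S_*$ for all large $n$;

  \item[(b)] $\PP_*$ is invariant and ergodic for $\cF$;

  \item[(c)] for every a.c.\ probability $Q$, the averages $\frac1N
    \sum_{n<N} Q K^n$ converge to $\Pi_*$ in total variation; in
    particular, $\Pi_*$ is the only a.c.\ steady state;

  \item[(d)] if $\Pi_*(\Omt) > 0$, then $\Pi_*$ is equivalent to
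    $\Pi$; if in addition $\Gamma$ is a subgroup of finite index, then
    $\Pi(\Omt) = 1$.
  \end{itemize}
\end{theorem}

So the ergodic theorem holds under the original law, even when
$\Pi(S_*) < 1$.

\begin{corollary}
  \label{cor-lln}
  Assume \emph{(H1)--(H3)}. For every real Borel function $\psi \in
  L^1(\PP_*)$,
  \[
    \lim_{n \to \infty} \frac1n \sum_{k<n} \psi \circ \cF^k =
    \int \psi \, d\PP_* \qquad \PP\mbox{-a.s.}
  \]
  In particular, if $|X_1| \in L^1(\PP_*)$, then $X_n/n \to \int
  \sum_y p_{0y} \, y \; d\Pi_*$, $\PP$-a.s.
\end{corollary}

For i.i.d.\ environments the question of uniqueness is settled
completely, with no condition on the jumps.

\begin{corollary}
  \label{cor-iid}
  Suppose there are a.s.\ no traps. Assertions \emph{(a)--(c)} of
  Theorem \ref{thm-main} hold for any a.c.\ steady state in each of
  these cases:
  \begin{itemize}
  \item[(i)] $\Pi$ is conditionally elliptic along $\Lambda$ and
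    ergodic for $(\tau_e)_{e \in \Lambda}$;
  \item[(ii)] $\Pi$ is i.i.d.
  \end{itemize}
  Conversely, if $\Pi$ is i.i.d., is not a point mass, and has traps
  with positive probability, then there are two mutually singular
  a.c.\ steady states.
\end{corollary}

As in \cite{le}, the existence of $\Pi_*$ is a hypothesis of the main
theorem. For walks with zero local drift we prove existence as well.
The outcome is a quenched Invariance Principle under uniform
conditional ellipticity (Theorem \ref{thm-qip}).

\bigskip\noindent
\textsc{Discussion.} Theorem 1.3 of \cite{le} assumes (H1) with
$\Gamma$ a group, (H2), $\Pi_*(\Omt) > 0$, a uniform power-law bound
on the jumps, and that the walk is not deterministic. These imply
(H1)--(H3), and its conclusions are our (b) and (d). (The equality
$\Pi(\Omt) = 1$ is stated there for every subgroup, but it can fail
for subgroups of infinite index; see Remark \ref{rk-index}.) Allowing
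semigroups admits directed walks, such as walks in space-time
environments.

Outside the transitive case, the closest result we know is due to
Berger and Deuschel \cite{bd}, as completed by Berger, Cohen, Deuschel
and Guo \cite{bcdg}. They prove uniqueness, ergodicity and absorption
for i.i.d., nearest-neighbor, balanced, genuinely $d$-dimensional
environments. Their proofs rest on analytic estimates for balanced
walks, which show in particular that the \emph{sinks} (closed
communicating classes) have density bounded below, and on a
modification of the environment at one site. Under (H1)--(H3) there
may be no sinks, or infinitely many, and no such estimates are
available. General non-elliptic i.i.d.\ environments with
nearest-neighbor jumps have been studied by Holmes and Salisbury
\cite{hs1, hs2}, whose results concern trapping, directional
transience and the velocity.

Section 1 of \cite{le} shows by example that transitivity cannot be
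replaced by the requirement that each step have positive annealed
probability. Adding mixing does not help. Color the sites of $\Z$ red
or blue by fair coin tosses, and let the walker jump to the nearest
site of its own color on the left or on the right, with probability
$1/2$ each. Let $\om_x$ record the color of $x$ and the two jumps.
This environment is mixing and has no traps, and every nonzero step
has positive annealed probability. The matrix $p$ is symmetric, so
$\Pi$ is a steady state. It is not ergodic, since the color is
conserved. By Corollary \ref{cor-iid}, the requirement does suffice
once it is imposed conditionally on the other sites.

Conditional ellipticity is a form of the finite energy condition of
percolation theory \cite{ns, bk}, and Theorem \ref{thm-main}(b) is an
analogue, for non-reversible chains, of the Lyons--Schramm theorem on
indistinguishability of infinite clusters \cite{ls}; see also
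\cite{ept}. We borrow the plan of \cite{ls}, which is to show that a
local modification cannot change an invariant property, by
approximating that property with local events along a stationary walk.
Two features of our problem need other arguments. The steady state is
not explicit, so it is unclear how a modification affects its support.
Also, assertion (a) concerns a walk for which no stationary law is
given. Propositions \ref{prop-in} and \ref{prop-out} deal with these
two points.

\medskip

Section \ref{sec-res} studies the effect of resampling on a steady
state. Section \ref{sec-erg} contains the proofs of Theorem
\ref{thm-main} and its corollaries, and Section \ref{sec-zero} the
application to zero-drift environments.

\section{The resampled environment}
\label{sec-res}

For $B \subseteq \Z^d$ let $H_B := \inf \{ n \ge 0 : X_n \in B \}$,
and write $H_z$ for $H_{\{z\}}$. The Green function is $g_\om(x,z) :=
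\sum_{n \ge 0} p^{(n)}_{xz}(\om)$. It satisfies $g_\om(x,z) \le
g_\om(z,z)$. The site $z$ is \emph{recurrent} if $g_\om(z,z) =
\infty$, and \emph{transient} otherwise. Let $\Omr$ be the set of
environments in which $0$ is recurrent. A function or event is
\emph{local} if it depends on finitely many sites.

By translation invariance, if $\rho \in L^1(\Pi)$, then $(\rho \Pi)
K^n$ has density
\begin{equation}
  \label{def-l}
  L^n \rho (\om) := \sum_x \rho(\tau_x \om) \, p^{(n)}_{x0}(\om).
\end{equation}
The operator $L$ is a positive contraction of $L^1(\Pi)$ that
preserves integrals.

In this section $Q = f \Pi$ is any a.c.\ steady state, and (H1) and
(H3) are not used. We fix a Borel version of $f$ and put
\[
  S := \{ f > 0 \}, \qquad S(\om) := \{ x \in \Z^d : \tau_x \om \in S \}.
\]

\begin{lemma}
  \label{lem-ss}
  (a) For $\Pi$-a.e.\ $\om$, all $z$ and all $n$,
  \begin{equation}
    \label{inv}
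    \sum_x f(\tau_x \om) \, p^{(n)}_{xz}(\om) = f(\tau_z \om).
  \end{equation}
  In particular, $S(\om)$ is closed.

  (b) If $\PP_Q(\eta_0 \in A, \, \eta_1 \notin A) = 0$, then
  $Q(\,\cdot\, | A)$ and $Q(\,\cdot\, | A^c)$ are steady states,
  whenever they are defined.
\end{lemma}

\proof Equation (\ref{inv}) is $L^n f = f$, evaluated at $\tau_z \om$.
In (b), stationarity gives $1_A(\eta_0) = 1_A(\eta_1)$, $\PP_Q$-a.s.
Hence $\PP_Q(\eta_0 \in A, \, \eta_1 \in D) = Q(A \cap D)$ for every
$D$, and likewise for $A^c$.
\qed

For a finite $B$, let
\[
  \Pi_B(d\om, d\om') := \Pi(d\om) \, R_B(\om, d\om').
\]
Both marginals of $\Pi_B$ are $\Pi$, so any almost sure property of
the environment holds for both $\om$ and $\om'$. By (\ref{def-p}),
\emph{the walks in $\om$ and $\om'$, stopped at $H_B$, have the same
law}. We use this fact repeatedly.

\begin{lemma}
  \label{lem-open}
  (a) Almost surely, every open path is openable.

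  (b) If $\Pi$ is conditionally elliptic along $\Lambda$, then a.s.\
  every path with steps in $\Lambda$ is openable.

  (c) For each finite $B$, let $G_B \subseteq \Omega^2$ have full
  $\Pi_B$-measure. Then $\Pi$-a.e.\ $\om$ has the following property.
  If $(x_0, \ldots, x_m)$ is openable in $\om$, $1 \le k \le m$, and
  $B = \{x_0, \ldots, x_{k-1}\}$, then there is $\om'$ such that
  $(\om, \om') \in G_B$ and $(x_0, \ldots, x_k)$ is open in $\om'$.
\end{lemma}

\proof There are countably many paths, so we fix $(x_0, \ldots, x_k)$
and $B = \{x_0, \ldots, x_{k-1}\}$. Assertion (a) holds because the
conditional probability of an event is a.s.\ positive on that event.

For (b), let $A_0$ be an event of positive probability determined by
the sites outside $B$, and set $A_{i+1} := A_i \cap \{ p_{x_i x_{i+1}}
> 0 \}$. Since $A_i$ does not depend on $\om_{x_i}$, conditional
ellipticity shows that $\Pi(A_i) > 0$ implies $\Pi(A_{i+1}) > 0$. Thus
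$\Pi(A_k) > 0$ for every such $A_0$, which is the claim.

For (c), Fubini's Theorem shows that, for a.e.\ $\om$, the section of
$G_B$ at $\om$ has full $R_B(\om, \cdot)$-measure. It therefore meets
every set of positive $R_B(\om, \cdot)$-measure.
\qed

The next proposition says that, at transient sites, resampling $B$
cannot remove the support from $B$. The reason is that the stationary
mass enters $B$ from infinity, at a rate that does not depend on the
sites of $B$. This rate is the capacity of $B$, in the sense of the
potential theory of Markov chains.

\begin{proposition}
  \label{prop-in}
  Let $B$ be finite. For $\Pi_B$-a.e.\ $(\om, \om')$ and all $z \in B$,
  \[
    \sum_{u \in B} f(\tau_u \om') \ge \frac{f(\tau_z \om)}{g_\om(z,z)}.
  \]
  In particular, if $B \cap S(\om)$ contains a site that is transient
  in $\om$, then $B \cap S(\om') \ne \emptyset$.
\end{proposition}

\proof For $\rho \in L^1(\Pi)$ and $N \ge 1$, set
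\[
  c_N \rho(\om) := \frac1N \sum_x \rho(\tau_x \om) \, P^x_\om(H_B < N).
\]
By the strong Markov property at $H_z$ and a union bound,
\begin{equation}
  \label{in10}
  \frac{1}{g_\om(z,z)} \sum_{n<N} p^{(n)}_{xz}(\om) \le
  P^x_\om(H_B < N) \le \sum_{u \in B} \sum_{n<N} p^{(n)}_{xu}(\om).
\end{equation}
The upper bound and (\ref{def-l}) show that the series defining $c_N
\rho$ converges absolutely a.s., and that $\| c_N \rho \|_1 \le |B| \,
\| \rho \|_1$. From (\ref{in10}) and (\ref{inv}) we get, $\Pi_B$-a.s.,
\begin{equation}
  \label{in20}
  \frac{f(\tau_z \om)}{g_\om(z,z)} - \sum_{u \in B} f(\tau_u \om')
  \le c_N f(\om) - c_N f(\om').
\end{equation}

Now $P^x_\om(H_B < N) = P^x_{\om'}(H_B < N)$ for every $x$. If $\rho$
is bounded and local, then $\rho(\tau_x \om) = \rho(\tau_x \om')$ for
all $x$ outside a fixed finite set, so $| c_N \rho(\om) - c_N
\rho(\om') | \le \mathrm{const}/N$. Therefore
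\[
  \limsup_{N \to \infty} \int | c_N f(\om) - c_N f(\om') | \, d\Pi_B
  \le 2 |B| \, \| f - \rho \|_1 .
\]
Bounded local functions are dense in $L^1(\Pi)$, so the right-hand
side of (\ref{in20}) tends to $0$ in $L^1(\Pi_B)$. The left-hand side
does not depend on $N$, hence it is a.s.\ nonpositive.
\qed

The second proposition concerns the future of the walk. A walker that
stays away from $B$ cannot move inside $S(\om')$ forever without
entering $S(\om)$.

\begin{proposition}
  \label{prop-out}
  Suppose $Q(\Omr) = 0$, and let $B$ be finite. For $\Pi_B$-a.e.\
  $(\om, \om')$ and all $y \in S(\om')$,
  \[
    P^y_\om \big( H_{B \cup S(\om)} < \infty \big) = 1.
  \]
\end{proposition}

\proof Fix $y \in \Z^d$. Let $\lambda$ be the restriction of the
measure $\Pi_B(d\om, d\om') \, P^y_\om(dX)$ to the event
\[
  \{ y \in S(\om'), \mbox{ and } X_n \notin B \cup S(\om)
  \mbox{ for all } n \ge 0 \}.
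\]
We must show that its total mass $|\lambda|$ is zero. The walk avoids
$B$ on this event, so $\lambda$ is also the restriction of
$\Pi_B(d\om, d\om') \, P^y_{\om'}(dX)$ to it. Let $\lambda_N$ be the
product of $\lambda$ with the uniform distribution of a time $n \in
\{0, \ldots, N-1\}$, and define
\[
  \zeta := \tau_{X_n} \om, \qquad \zeta' := \tau_{X_n} \om'.
\]
We will show that the laws of $\zeta$ and $\zeta'$ are absolutely
continuous uniformly in $N$, and then approximate $S$ by a local
event.

\medskip
\emph{Step 1: the law of $\zeta'$.} For $\theta > 0$ we have $1_S \le
1_{\{0 < f < \theta\}} + f/\theta$. Evaluating this at $\tau_y \om'$
and using the stationarity of $Q$, we get, for all $N$ and all Borel
$A \subseteq \Omega$,
\begin{equation}
  \label{out10}
  \lambda_N(\zeta' \in A) \le \Pi(0 < f < \theta) + Q(A)/\theta.
\end{equation}
Thus $\sup_N \lambda_N(\zeta' \in A) \to 0$ as $Q(A) \to 0$, and in
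particular as $\Pi(A) \to 0$. Taking $A = \Omr \cup S^c$, we see that,
$\lambda$-a.e., every $X_n$ belongs to $S(\om')$ and is transient in
$\om'$. A transient site is visited finitely often, so
\begin{equation}
  \label{out20}
  |X_n| \to \infty \qquad \lambda\mbox{-a.e.}
\end{equation}

\emph{Step 2: the law of $\zeta$.} Let $Z_N := \frac1N \sum_{n<N} L^n
1$, which has $\Pi$-integral $1$. The $(\om, X)$-marginal of $\lambda$
is at most $\Pi(d\om) \, P^y_\om(dX)$, so
\begin{equation}
  \label{out30}
  \lambda_N(\zeta \in A) \le \int_A Z_N \, d\Pi.
\end{equation}
We claim that, for $z \notin B$ transient in $\om'$,
\begin{equation}
  \label{out40}
  Z_N(\tau_z \om) \le Z_N(\tau_z \om') +
  g_{\om'}(z,z) \sum_{v \in B} Z_N(\tau_v \om).
\end{equation}
Indeed, $N Z_N(\tau_z \om)$ is the total weight $\prod_i p_{w_i
w_{i+1}}(\om)$ of all sequences $(w_0, \ldots, w_j)$ with $j < N$ and
$w_j = z$. The sequences that avoid $B$ have the same weight in
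$\om'$, and contribute at most $N Z_N(\tau_z \om')$. Cut each of the
others at its last visit to $B$, say at the site $v$. The initial
pieces have total weight at most $N Z_N(\tau_v \om)$. The final pieces
avoid $B$ after their first step, so their total weight is at most
$\sum_{w \notin B} p_{vw}(\om) \, g_{\om'}(w,z) \le g_{\om'}(z,z)$.
This proves (\ref{out40}).

With $z = X_n$, inequality (\ref{out40}) reads
\[
  Z_N(\zeta) \le Z_N(\zeta') + g_{\zeta'}(0,0)
  \sum_{v \in B} Z_N(\tau_v \om) \qquad \lambda_N\mbox{-a.e.}
\]
The three random variables on the right are tight under $\lambda_N$,
uniformly in $N$. For $Z_N(\zeta')$ this follows from Step 1 and
$\Pi(Z_N > r) \le 1/r$. For $g_{\zeta'}(0,0)$ it follows from Step 1
and $Q(\Omr) = 0$. The sum has $\lambda_N$-integral at most $|B|$.
Hence
\[
  \beta(r) := \sup_N \lambda_N \big( Z_N(\zeta) > r \big) \to 0
  \qquad \mbox{as } r \to \infty.
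\]
Applying (\ref{out30}) to $A \cap \{ Z_N \le r \}$ gives
$\lambda_N(\zeta \in A) \le r \, \Pi(A) + \beta(r)$. So $\sup_N
\lambda_N(\zeta \in A) \to 0$ as $\Pi(A) \to 0$.

\medskip
\emph{Step 3: local approximation.} Let $\delta > 0$. By Steps 1 and 2
there is a local event $D$ such that, for all $N$,
\[
  \lambda_N(\zeta \in D \triangle S) +
  \lambda_N(\zeta' \in D \triangle S) \le \delta.
\]
Since $\zeta \notin S$ and $\zeta' \in S$, $\lambda_N$-a.e., it
follows that
\[
  |\lambda| \le \delta + \lambda_N \big( 1_D(\zeta) \ne 1_D(\zeta') \big).
\]
The environments $\zeta$ and $\zeta'$ agree outside $B - X_n$. By
(\ref{out20}) and bounded convergence, the last term tends to $0$ as
$N \to \infty$. Therefore $|\lambda| = 0$.
\qed

\section{Ergodicity}
\label{sec-erg}

We now assume (H1). The main task is to show that an a.c.\ steady
state that charges $\Omp$ absorbs the EVP. We treat transient and
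recurrent environments separately.

\begin{lemma}
  \label{lem-semi}
  If $\Pi(A) > 0$, then for $\Pi$-a.e.\ $\om$ there are $y, y' \in
  \Gamma$ with $\tau_y \om \in A$ and $\tau_{-y'} \om \in A$.
\end{lemma}

\proof The set $U := \bigcup_{y \in \Gamma} \tau_{-y} A$ satisfies
$\tau_{-z} U \subseteq U$ for $z \in \Gamma$. Translations preserve
$\Pi$, so $U$ is invariant mod $\Pi$, and $\Pi(U) = 1$ by (H1). The
same argument applies to $\bigcup_{y \in \Gamma} \tau_y A$.
\qed

\begin{proposition}
  \label{prop-tr}
  Let $Q$ be an a.c.\ steady state with support $S$. If $Q(\Omr) = 0$
  and $Q(\Omp) > 0$, then $\PP$-a.s.\ the EVP visits $S$.
\end{proposition}

\proof Let $h(\om) := P_\om(H_{S(\om)} = \infty)$, so that $h(\tau_x
\om) = P^x_\om(H_{S(\om)} = \infty)$. Suppose $\Pi(h > 0) > 0$. Let
$G_B$ be the set of pairs $(\om, \om')$ for which $S(\om')$ is closed
in $\om'$ and the conclusions of Propositions \ref{prop-in} and
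\ref{prop-out} hold.

The set $(S \cap \Omp) \setminus \Omr$ has positive $\Pi$-measure. By
Lemma \ref{lem-semi} we can pick $\om$ in it that satisfies Lemma
\ref{lem-open}(c) and has $h(\tau_y \om) > 0$ for some $y \in \Gamma$.
Take an openable path $(x_0, \ldots, x_m)$ from $0$ to $y$, and let
$k$ be the least index with $h(\tau_{x_k} \om) > 0$. Since $\om \in
S$, we have $k \ge 1$. Let $B := \{x_0, \ldots, x_{k-1}\}$, and let
$\om'$ be given by Lemma \ref{lem-open}(c).

The origin belongs to $B \cap S(\om)$ and is transient in $\om$. By
Proposition \ref{prop-in}, some site of $B$ belongs to $S(\om')$. That
site leads to $x_k$ in $\om'$, so $x_k \in S(\om')$. By Proposition
\ref{prop-out}, the walk in $\om$ started at $x_k$ a.s.\ visits $B
\cup S(\om)$. By the minimality of $k$, from each site of $B$ it a.s.\
visits $S(\om)$. Hence $h(\tau_{x_k} \om) = 0$, a contradiction.
\qed

The recurrent case does not involve a steady state. It relies on the
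following instance of the mass transport principle.

\begin{lemma}
  \label{lem-mtp}
  Almost surely, every transient site $u$ that leads to a recurrent
  site satisfies $\sum_x P^x_\om(H_u < \infty) < \infty$.
\end{lemma}

\proof Let $m_\om(x,z)$ be the $P^x_\om$-probability that the walk
visits a recurrent site and that $z$ is the first one it visits. By
translation invariance,
\[
  \int \sum_x m_\om(x,z) \, d\Pi = \int \sum_w m_\om(0,w) \, d\Pi \le 1,
\]
so a.s.\ $\sum_x m_\om(x,z) < \infty$ for all $z$. Given $u$ as in the
statement, choose $z$ with $m_\om(u,z) > 0$. Recurrent sites do not
lead to $u$, so the strong Markov property gives $m_\om(x,z) \ge
P^x_\om(H_u < \infty) \, m_\om(u,z)$. Now sum over $x$.
\qed

\begin{proposition}
  \label{prop-rec}
  If $A \subseteq \Omp \cap \Omr$ and $\Pi(A) > 0$, then $\PP$-a.s.\
  the EVP visits $A$.
\end{proposition}

\proof It is enough to prove that, for a.e.\ $\om \in A$,
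\begin{equation}
  \label{rec10}
  P^y_\om(H_0 < \infty) = 1 \qquad \mbox{for all } y \in \Gamma.
\end{equation}
Indeed, by Lemma \ref{lem-semi}, a.e.\ environment then has the form
$\tau_y \om$ with $y \in \Gamma$ and $\om \in A$ satisfying
(\ref{rec10}), and the EVP started there a.s.\ visits $\om$.

Let $G_B$ be the set of pairs $(\om, \om')$ that agree outside $B$ and
are such that, in $\om'$, Lemma \ref{lem-mtp} holds and $\Gamma$
contains a recurrent site. It has full measure by Lemma
\ref{lem-semi}, because $\Pi(\Omr) > 0$. Let $\om \in A$ satisfy Lemma
\ref{lem-open}(c), and let $\cC$ be the recurrent class of $0$ in
$\om$. It is infinite, since $0$ lies in no trap.

\medskip
\emph{Step 1: every site of $\Gamma$ that is recurrent in $\om$
belongs to $\cC$.} Otherwise, some openable path from $0$ ends at a
recurrent site outside $\cC$. Let $x_k$ be the first such site on the
path, let $\cC'$ be its recurrent class, and take $B$ and $\om'$ as in
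Lemma \ref{lem-open}(c). Since $B \cap \cC' = \emptyset$, the set
$\cC'$ is also a recurrent class in $\om'$. In $\om'$, every $u \in B$
leads to $\cC'$ without belonging to it, so $u$ is transient. By Lemma
\ref{lem-mtp},
\[
  \sum_x P^x_\om(H_B < \infty) = \sum_x P^x_{\om'}(H_B < \infty) < \infty.
\]
But $0 \in B$, so each $x \in \cC$ contributes $1$ to the first sum.
This contradicts $|\cC| = \infty$.

\medskip
\emph{Step 2: proof of (\ref{rec10}).} If (\ref{rec10}) fails, some
openable path from $0$ contains a site $x$ with $P^x_\om(H_0 < \infty)
< 1$. Let $x_k$ be the first such site, and again take $B$ and $\om'$
as in Lemma \ref{lem-open}(c). From each site of $B$ the walk in $\om$
a.s.\ visits $0$. Hence
\[
  P^{x_k}_{\om'}(H_B = \infty) = P^{x_k}_\om(H_B = \infty) > 0.
\]
In $\om'$, every site of $B$ leads to $x_k$, and is therefore
transient.

Let $z \in \Gamma$ be recurrent in $\om'$. The walk in $\om'$ started
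at $z$ never visits $B$, so $P^z_{\om'} = P^z_\om$. Thus, in $\om$,
the site $z$ is recurrent and does not lead to $0$. This contradicts
Step 1.
\qed

\begin{remark}
  Proposition \ref{prop-rec} gives a zero-one law that does not need
  (H2). If (H1) holds and $\Pi(\Omp) = 1$, then either a.s.\ all sites
  are transient, or $\PP$-a.s.\ the walk enters an infinite recurrent
  class. This applies to every i.i.d.\ environment without traps; see
  the proof of Corollary \ref{cor-iid}.
\end{remark}

\begin{theorem}
  \label{thm-abs}
  Let $Q$ be an a.c.\ steady state with support $S$ and $Q(\Omp) > 0$.
  Then, $\PP$-a.s., $\eta_n \in S$ for all large $n$.
\end{theorem}

\proof Since $S(\om)$ is closed, it suffices to show that the EVP
visits $S$. If $Q(\Omp \cap \Omr) > 0$, apply Proposition
\ref{prop-rec} to $A = S \cap \Omp \cap \Omr$. Otherwise, $Q' :=
Q(\,\cdot\, | \Omr^c)$ is defined and charges $\Omp$. Recurrent sites
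lead only to recurrent sites, so $Q'$ is a steady state by Lemma
\ref{lem-ss}(b). Its support lies in $S$, and Proposition
\ref{prop-tr} applies to it.
\qed

\proofof{Theorem \ref{thm-main}} Assertion (a) is Theorem
\ref{thm-abs} for $Q = \Pi_*$.

\medskip
(b) The Markov property and $\Pi_* K = \Pi_*$ show that $\cF$
preserves $\PP_*$. Let $\cE$ be an $\cF$-invariant event, and let
$\phi(\om)$ be the $P_\om$-probability of its section at $\om$. Then
$\PP_*(\cE \,|\, \om, X_0, \ldots, X_n) = \phi(\eta_n)$, which
converges to $1_\cE$ in $L^1(\PP_*)$. By stationarity, $\|
\phi(\eta_n) - 1_\cE \|_1$ does not depend on $n$, so it is zero. With
$A := \{ \phi = 1 \}$, this gives $1_\cE = 1_A(\eta_0) = 1_A(\eta_1)$,
$\PP_*$-a.s.

Suppose $0 < \Pi_*(A) < 1$. By Lemma \ref{lem-ss}(b), $\Pi_*(\,\cdot\,
| A)$ and $\Pi_*(\,\cdot\, | A^c)$ are a.c.\ steady states, and their
supports are disjoint. One of them charges $\Omp$. By Theorem
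\ref{thm-abs}, its support is a.s.\ visited by the EVP started from
the other one, which is impossible. Hence $\PP_*(\cE) \in \{0,1\}$.

\medskip
(c) Let $f := d\Pi_*/d\Pi$. The operator $K$ is a contraction of
$L^2(\Pi_*)$. If $K \phi = \phi$, then $\int (\phi(\eta_1) -
\phi(\eta_0))^2 \, d\PP_* = 0$, so $\phi$ is constant by (b). The
adjoint of $K$ is $\phi \mapsto L(f \phi)/f$, and it has the same
fixed vectors. The mean ergodic theorem now gives
\begin{equation}
  \label{met}
  \frac1N \sum_{n<N} L^n \rho \to f \int \rho \, d\Pi
  \qquad \mbox{in } L^1(\Pi)
\end{equation}
for $\rho = f \phi$ with $\phi$ bounded. By density, (\ref{met}) holds
for all $\rho \in L^1(\Pi)$ that vanish outside $S_*$. For an
arbitrary a.c.\ probability $Q = \rho \Pi$, apply (\ref{met}) to
$1_{S_*} L^m \rho$. This yields
\[
  \limsup_{N \to \infty} \Big\| \frac1N \sum_{n<N} L^n \rho - f \Big\|_1
  \le 2 \, \PP_Q(\eta_m \notin S_*),
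\]
and the right-hand side tends to $0$ as $m \to \infty$, by (a).

\medskip
(d) For a.e.\ $\om \in S_* \cap \Omt$, Lemma \ref{lem-ss}(a) gives
$\tau_y \om \in S_*$ for all $y \in \Gamma$. So $\Pi(S_*) = 1$ by
Lemma \ref{lem-semi}, and the two measures are equivalent.

Let $\Gamma$ be a subgroup of finite index $j$. Let $A_x$ be the event
that $0$ leads to $x$ and $\tau_x \om \in \Omt$. By (b) and the
equivalence just proved, the EVP visits $\Omt$ $\PP$-a.s., so the sets
$A_x$ cover $\Omega$ mod $\Pi$. Fix $x$ with $\Pi(A_x) > 0$. By Lemma
\ref{lem-semi}, a.s.\ every coset of $\Gamma$ contains a site $z$ with
$\tau_z \om \in A_x$, and this site leads to all of $z + x + \Gamma$.
By induction, for a.e.\ $\om \in A_x$ the origin leads to all of $ix +
\Gamma$, for every $i \ge 1$. Taking $i = j$ gives $\om \in \Omt$.
\qed

\begin{remark}
  \label{rk-index}
  The condition on the index cannot be dropped from (d). Let
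  $(\xi_j)_{j \in \Z}$ be i.i.d.\ and uniform on $\{0,1\}$. On $\Z^2$,
  let the walker jump from $(j,k)$ to $(j+i, k+\xi_j)$ with
  probability $2^{-|i|}/3$, for $i \in \Z$. The matrix is doubly
  stochastic, so $\Pi$ is a steady state, and all the hypotheses of
  \cite[Thm.~1.3]{le} hold with $\Gamma = \Z \times \{0\}$. However,
  $\Omt = \{ \xi_0 = 0 \}$ has probability $1/2$.
\end{remark}

\proofof{Corollary \ref{cor-lln}} The event $\cE$ that the averages
converge to $\int \psi \, d\PP_*$ is $\cF$-invariant, and $\PP_*(\cE)
= 1$ by Birkhoff's Theorem. So its section has full $P_\om$-measure
for $\Pi$-a.e.\ $\om \in S_*$. The law of $\eta_n$ under $\PP$ is
a.c., hence the Markov property gives $\PP(\cE) \ge \PP(\eta_n \in
S_*)$, which tends to $1$. For the last assertion, take as $\psi$ the
components of $X_1$.
\qed

\proofof{Corollary \ref{cor-iid}} In case (i), let $\Gamma$ be the
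semigroup generated by $\Lambda \cup \{0\}$. Then (H1) holds. Erasing
loops, we can join $0$ to any $y \in \Gamma$ by a path with steps in
$\Lambda$. So $\Pi(\Omp) = 1$ by Lemma \ref{lem-open}(b), and (H3)
holds for every a.c.\ steady state. In case (ii), since $\{0\}$ is not
a trap, there is $e \ne 0$ with $\Pi(p_{0e} > 0) > 0$. The translation
$\tau_e$ is ergodic, so case (i) applies with $\Lambda = \{e\}$.

For the converse, every trap contains a finite recurrent class, so
with positive probability the origin belongs to such a class $\cC$. On
this event, let $\mu$ be the stationary distribution on $\cC$, and let
$z \notin \cC$ be obtained by adding $(1, 0, \ldots, 0)$ to the
lexicographically largest site of $\cC$. For a Borel set $D \subseteq
\Xi$, put $f_D := \mu(0) \, 1_D(\om_z)$ on this event and $f_D := 0$
elsewhere. Then $L f_D = f_D$. By independence, $\int f_D \, d\Pi =
\Pi(\om_0 \in D) \int f_\Xi \, d\Pi$. Choose $D$ with $0 < \Pi(\om_0
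\in D) < 1$, and normalize $f_D$ and $f_{\Xi \setminus D}$.
\qed

\section{Zero-drift environments}
\label{sec-zero}

We now consider environments in which the walk is a martingale. We
suppose that, for some constants $M < \infty$ and $\eps > 0$, almost
surely,
\begin{equation}
  \label{zero}
  \sum_y p_{0y} \, y = 0, \qquad \sum_y p_{0y} \, |y|^2 \le M,
  \qquad p_{00} \le 1 - \eps.
\end{equation}
Let $W_n \in C([0,1]; \R^d)$ be the linear interpolation of the values
$W_n(k/n) := X_k / \sqrt{n}$, $0 \le k \le n$.

\begin{theorem}
  \label{thm-qip}
  Let $\Lambda \subset \Z^d$ consist of $d$ linearly independent
  vectors. Suppose that $\Pi$ is uniformly conditionally elliptic
  along $\Lambda$, is ergodic for $(\tau_e)_{e \in \Lambda}$, and
  satisfies \emph{(\ref{zero})}. Then there is an a.c.\ steady state
  $\Pi_*$, and assertions \emph{(a)--(c)} of Theorem \ref{thm-main}
  hold. For $\Pi$-a.e.\ $\om$, the law of $W_n$ under $P_\om$
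  converges weakly to that of a centered Brownian motion with the
  positive definite covariance matrix
  \[
    C := \int \Pi_*(d\om) \sum_y p_{0y}(\om) \, y \otimes y.
  \]
\end{theorem}

\begin{corollary}
  \label{cor-qip}
  These conclusions hold for every i.i.d.\ environment that satisfies
  \emph{(\ref{zero})} and for which $\{ y : \Pi(p_{0y} > 0) > 0 \}$
  spans $\R^d$.
\end{corollary}

The corollary follows by choosing $\Lambda$ inside the spanning set.
In the rest of the section the hypotheses of Theorem \ref{thm-qip} are
in force. Decreasing $\eps$, we may take it to be also the lower bound
in Definition \ref{def-ce}.

To construct $\Pi_*$ we follow an idea of \cite{bd}, and observe the
walk only after it has moved in enough directions. Let $T$ be the
least $n$ such that every $e \in \Lambda$ occurs among the increments
$X_1 - X_0, \ldots, X_n - X_{n-1}$.

\begin{lemma}
  \label{lem-t}
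  All moments of $T$ under $\PP$ are finite.
\end{lemma}

\proof Let $\om$ satisfy (\ref{zero}) at every site. For each $x$, the
process $|X_j - x|$ is a submartingale, and its conditional increment
is at least $\eps$ when $X_j = x$. Hence, for every $z$,
\[
  \eps \sum_{j<n} p^{(j)}_{zx} \le E^z_\om |X_n - x| - |z - x|
  \le E^z_\om |X_n - z| \le \sqrt{Mn}.
\]
Summing over $x$ in a set $F$ of $k$ sites, we obtain
\begin{equation}
  \label{exit}
  P^z_\om(X_0, \ldots, X_{n-1} \in F) \le \frac{k}{\eps} \sqrt{\frac Mn},
\end{equation}
which is at most $1/2$ for $n = n_k := \lceil 4 M k^2 / \eps^2
\rceil$.

Let $0 = \sigma_1 < \sigma_2 < \cdots$ be the times at which the walk
is at a site it has not visited before. By (\ref{exit}) and the Markov
property, they are finite and $\PP(\sigma_{k+1} - \sigma_k \ge j n_k)
\le 2^{-j}$. So, for each $r \ge 1$, there is $b_r$ with $\| \sigma_k
\|_{L^r(\PP)} \le b_r k^3$.

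If $w_n \notin \{ w_0, \ldots, w_{n-1} \}$, then $P_\om(X_0 = w_0,
\ldots, X_n = w_n)$ does not depend on $\om_{w_n}$. Conditioning on
the other sites, we deduce that
\[
  \PP \big( X_{\sigma_k + 1} - X_{\sigma_k} = e \,\big|\,
  X_0, \ldots, X_{\sigma_k} \big) \ge \eps, \qquad e \in \Lambda.
\]
Therefore $\PP(T > \sigma_k + 1) \le d (1 - \eps)^k$, and
\[
  \PP(T > n) \le d (1 - \eps)^k + \PP(\sigma_k \ge n)
  \le d (1 - \eps)^k + (b_r k^3 / n)^r .
\]
Take $k = \lfloor n^{1/4} \rfloor$ and recall that $r$ is arbitrary.
\qed

By Jensen's inequality, $\om \mapsto E_\om T$ belongs to $L^d(\Pi)$.
For a.e.\ $\om$, the martingale $X_{n \wedge T}$ is thus bounded in
$L^2(P_\om)$, and
\begin{equation}
  \label{stop}
  E_\om X_T = 0, \qquad s(\om) := E_\om |X_T|^2 \le M \, E_\om T.
\end{equation}
In particular, $s \in L^d(\Pi)$. Since $\Lambda$ spans $\R^d$, there
is $\kappa > 0$ such that $\max_{e \in \Lambda} |v \cdot e| \ge 4
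\kappa |v|$ for all $v \in \R^d$. By the definition of $T$, it follows
that $\max_{n \le T} |v \cdot X_n| \ge 2 \kappa |v|$ a.s. Doob's
maximal inequality gives $E_\om |v \cdot X_T| \ge 2 \kappa |v|$, and
so, by (\ref{stop}),
\begin{equation}
  \label{nondeg}
  E_\om (v \cdot X_T)^+ \ge \kappa |v| \qquad \mbox{for all } v \in \R^d.
\end{equation}

Set $\widehat K u(\om) := E_\om \, u(\eta_T)$. The next lemma is an
estimate of Alexandrov--Bakelman--Pucci type. Such estimates are
applied in \cite{la, gz, bd} to periodized environments; see also
\cite{kt}. We use instead the technique of sliding paraboloids,
familiar from elliptic equations \cite{sa, as}, directly on $\Omega$.

\begin{lemma}
  \label{lem-abp}
  There is $c > 0$ such that $\| 1 + u - \widehat K u \|_{L^d(\Pi)}
  \ge c$ for every bounded Borel function $u : \Omega \to \R$.
\end{lemma}

\proof Since $s \in L^d(\Pi)$, we can fix $a > 0$ so small that $\|
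(s/2 - 1/a)^+ \|_d \le \kappa/2$. As $u$ is bounded, for each $\xi \in
\R^d$ the function
\[
  x \mapsto u(\tau_x \om) - \frac a2 \, |x - \xi|^2
\]
attains its maximum on $\Z^d$. Let $V(\om)$ be the set of those $\xi$
for which $x = 0$ is a maximum point. The sets $z + V(\tau_z \om)$, $z
\in \Z^d$, cover $\R^d$. Intersecting them with the unit cube and
using translation invariance, we get
\begin{equation}
  \label{abp10}
  1 \le \sum_z \int \vol \big( V(\om) \cap ([0,1)^d - z) \big) \, d\Pi
  = \int \vol V(\om) \, d\Pi.
\end{equation}

A point $\xi$ belongs to $V(\om)$ if and only if
\[
  \Delta_\xi(x) := u(\om) - u(\tau_x \om) + \frac a2 |x|^2
  - a \, \xi \cdot x \ge 0 \qquad \mbox{for all } x \in \Z^d.
\]
Let $\xi, \xi' \in V(\om)$. Since $\Delta_\xi(x) = \Delta_{\xi'}(x) +
a (\xi' - \xi) \cdot x$, we have $\Delta_\xi(x) \ge a ((\xi' - \xi)
\cdot x)^+$. Put $x = X_T$ and take expectations. By (\ref{stop}) and
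(\ref{nondeg}), with $w := 1 + u - \widehat K u$,
\[
  a \kappa \, |\xi' - \xi| \le w(\om) - 1 + \frac a2 \, s(\om).
\]
Hence, whenever $V(\om)$ is nonempty,
\[
  (\vol V)^{1/d} \le \diam V \le \frac{|w|}{a \kappa} +
  \frac1\kappa \Big( \frac s2 - \frac1a \Big)^+ .
\]
Taking $L^d$ norms and using (\ref{abp10}), we find $1 \le \| w \|_d /
(a \kappa) + 1/2$. So the lemma holds with $c = a \kappa / 2$.
\qed

\begin{proposition}
  \label{prop-ex}
  There is an a.c.\ steady state.
\end{proposition}

\proof By Lemma \ref{lem-abp}, the constant $1$ is not in the
$L^d$-closure of the linear space $\{ u - \widehat K u : u \mbox{
bounded} \}$. By the Hahn--Banach Theorem there is $\rho \in
L^{d/(d-1)}(\Pi)$ (read $L^\infty$ if $d = 1$) that annihilates this
space and has $\int \rho \, d\Pi = 1$. The signed measure $\nu := \rho
\Pi$ then satisfies $\nu \widehat K = \nu$. So $|\nu| \le |\nu|
\widehat K$, and equality holds because the total masses agree. Define
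a measure $Q$ by
\[
  \int \phi \, dQ := \int |\nu|(d\om) \, E_\om \sum_{n<T} \phi(\eta_n).
\]
It is nonzero and a.c. It is finite by H\"older's inequality, because
$E_\om T \in L^d(\Pi)$. The event $\{ n < T \}$ is determined by $X_0,
\ldots, X_n$, so for bounded $\phi$ the Markov property gives
\[
  \int (K \phi - \phi) \, dQ = \int |\nu|(d\om) \, E_\om \sum_{n<T}
  \big( \phi(\eta_{n+1}) - \phi(\eta_n) \big)
  = \int (\widehat K \phi - \phi) \, d|\nu| = 0.
\]
Normalizing $Q$ gives the steady state.
\qed

\proofof{Theorem \ref{thm-qip}} Let $\Pi_*$ be given by Proposition
\ref{prop-ex}. There are no traps, by (\ref{exit}). As in the proof of
Corollary \ref{cor-iid}(i), (H1)--(H3) hold, so Theorem \ref{thm-main}
and Corollary \ref{cor-lln} apply.

We use the martingale Invariance Principle \cite[Sect.~3]{he} in the
following form. Let $(X_n)$ be a square-integrable martingale in
$\R^d$, with $X_0 = 0$ and increments $D_k := X_{k+1} - X_k$, and let
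$E_k$ denote conditional expectation given $X_0, \ldots, X_k$. Suppose
that, for all $t \in [0,1]$ and $\delta > 0$,
\begin{equation}
  \label{lf}
  \frac1n \sum_{k < nt} E_k [ D_k \otimes D_k ] \to t \, C, \qquad
  \frac1n \sum_{k<n} E_k \big[ |D_k|^2 \,
  1_{\{ |D_k| > \delta \sqrt n \}} \big] \to 0
\end{equation}
in probability. Then $W_n$ converges in law to the centered Brownian
motion with covariance $C$.

Under $P_\om$ we have $E_k [ D_k \otimes D_k ] = \sum_y p_{0y}(\eta_k)
\, y \otimes y$. By Corollary \ref{cor-lln}, the first limit in
(\ref{lf}) holds $P_\om$-a.s., for a.e.\ $\om$. By the same corollary,
the upper limit of the second expression is a.s.\ at most $\int
\sum_{|y| > r} p_{0y} \, |y|^2 \, d\Pi_*$, for every integer $r$. This
tends to $0$ as $r \to \infty$.

Finally, if $v \cdot C v = 0$, then by stationarity all increments of
the walk are orthogonal to $v$, $\PP_*$-a.s. Since $T < \infty$ a.s.,
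$v$ is orthogonal to $\Lambda$, so $v = 0$.
\qed

Theorem \ref{thm-qip} contains Lawler's theorem for uniformly elliptic
ergodic balanced environments \cite{la}. It also contains the theorems
for i.i.d.\ balanced nearest-neighbor environments of Guo and Zeitouni
\cite{gz} (elliptic case) and of Berger and Deuschel \cite{bd}
(non-elliptic case). It does not contain the other result of
\cite{gz}, on ergodic elliptic environments with a moment condition,
nor the doubly stochastic result \cite[Thm.~4.2]{le}.

Here are two examples to which none of those results applies. On
$\Z^2$, let each site carry a label that prescribes either the two
horizontal or the two vertical steps, with probability $1/2$ each.
Theorem \ref{thm-qip} applies as soon as the law of the labels is
ergodic and each label has conditional probability bounded below,
given the other sites. One example is any translation-ergodic Gibbs
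measure of the Ising model, at any positive temperature, the critical
one included. For another, take labels that are constant along each
column and i.i.d.\ across columns. This is the environment used in
\cite[Sect.~1]{le} to show that ergodicity of the EVP can fail. Now
flip each label independently with a probability $\delta \in (0,1/2)$.
The resulting environment is still not mixing, but the quenched
Invariance Principle holds for it, however small $\delta$ is.

\end{document}
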